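\documentclass[a4paper, 10pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bdot}{\boldsymbol{\cdot}}

\numberwithin{equation}{section}

\begin{document}

\title[The longest minimal product-one sequences]{The longest minimal product-one sequences over \\ Dihedral and Dicyclic groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite multiset of elements of a finite group $G$ is a product-one sequence if some ordering of it has product $1_G$. The large Davenport constant $\mathsf D (G)$ is the greatest length of such a sequence that does not split into two shorter ones. Oh and Zhong determined the sequences attaining $\mathsf D (G)$ over all Dihedral and Dicyclic groups. We give a short, self-contained proof of their classification, in which the pigeonhole principle replaces all addition theorems. The two families of groups are treated together, and the value of $\mathsf D (G)$ is obtained along the way.
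\end{abstract}

\maketitle


\section{Introduction} \label{1}

Sequences over a finite group $G$ are finite multisets of elements of $G$. Those having an ordering with product $1_G$ are the {\it product-one sequences}, and a non-empty one is {\it minimal} if it cannot be partitioned into two non-empty product-one sequences. The greatest length of a minimal product-one sequence is the {\it large Davenport constant} $\mathsf D (G)$. The direct problem is to compute this number, and the inverse problem is to list the sequences that attain it.

Geroldinger and Grynkiewicz \cite{Ge-Gr13} solved the direct problem for groups with a cyclic subgroup of index two. For Dihedral and Dicyclic groups, Brochero Mart\'inez and Ribas \cite{Br-Ri18} described the longest sequences without product-one subsequences, and Oh and Zhong \cite[Theorems 4.1--4.3]{Oh-Zh20} solved the inverse problem for $\mathsf D (G)$. The latter result has been used in factorization theory (\cite[Section 5]{Oh-Zh20}, \cite{G-G-O-Z22, Oh26}), and the same problem for non-abelian groups of order $pq$ is treated in \cite{Av-Br-Ri25}. The proof of Oh and Zhong is the only one known to us. When the cyclic subgroup of index two has even order, it first analyses the long minimal product-one sequences lying outside that subgroup, through an extensive case distinction based on the DeVos--Goddyn--Mohar Theorem \cite{De-Go-Mo09} and on the direct and inverse Erd\H{o}s--Ginzburg--Ziv Theorems. It then applies the structure theorem of Savchev--Chen \cite{Sa-Ch07} and Yuan \cite{Yu07}. The value of $\mathsf D (G)$ is taken from \cite{Ge-Gr13}.

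Here we prove the three theorems of Oh and Zhong in full (Theorems \ref{4.1}, \ref{4.2}, and \ref{4.3}), together with the value of $\mathsf D (G)$, and we use none of these tools. The new step is Proposition \ref{3.3}. By counting partial products modulo the center, it bounds the length of the {\it whole} sequence as soon as many terms lie outside the cyclic subgroup. In the difficult even case this bound is smaller than $\mathsf D (G)$ unless $|G| = 8$, so the structure of such sequences never has to be determined. (In particular, we neither use nor recover the auxiliary structure results \cite[Propositions 3.2 and 3.3]{Oh-Zh20}.)

Several elementary steps are adapted from \cite{Oh-Zh20} and are proved again below. Multiplying reflections in pairs and comparing partial products, as in Lemma \ref{3.1}.2, occurs in Case 2 of the proof of \cite[Theorem 4.1]{Oh-Zh20}, and the exchange argument in Case 1 of Section \ref{4} is Case 3 of that proof. The even half of Proposition \ref{3.2} follows Case 1 of the proofs of \cite[Theorems 4.2 and 4.3]{Oh-Zh20}. Working modulo the center with a repeated reflection is also the starting point of \cite[Section 3]{Oh-Zh20}.

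Section \ref{2} contains notation and one folklore lemma. Section \ref{3} deals with sequences having two reflections or many reflections, and Section \ref{4} deduces the classification.


\section{Preliminaries} \label{2}

For integers $a$ and $b$, we write $[a,b]$ for the set of integers $x$ with $a \le x \le b$.

\smallskip
\noindent
{\bf Groups.} From now on, $G$ is one of the groups
\[
\begin{aligned}
 D_{2n} \, &= \, \la \alpha, \tau \mid \alpha^{n} = \tau^{2} = 1_G, \ \tau\alpha = \alpha^{-1}\tau \ra && (n \ge 3) \,, \\
 Q_{4n} \, &= \, \la \alpha, \tau \mid \alpha^{2n} = 1_G, \ \tau^{2} = \alpha^{n}, \ \tau\alpha = \alpha^{-1}\tau \ra && (n \ge 2) \,.
\end{aligned}
\]
A {\it standard pair} is any pair $(\alpha, \tau)$ of generators of $G$ satisfying the respective relations. Having fixed one, we put
\[
  A = \la \alpha \ra \,, \qquad N = |A| \,, \qquad Z = \{ a \in A \mid a^2 = 1_G \} \,, \qquad d = |A/Z| \,.
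\]
Thus $Z$ is central and $|Z| \le 2$. We have $d = N$ for odd $N$, and $d = N/2$ for even $N$. In both families we call the elements of $A$ {\it rotations} and the other elements {\it reflections}. Since $(\alpha^i \tau)(\alpha^j \tau) = \alpha^{i-j} \tau^2$ and $\tau^2 \in Z$, all reflections $u, v$ and rotations $a$ satisfy
\[
  ua = a^{-1}u \,, \qquad u^2 = \tau^2 \in Z \,, \qquad vu = (uv)^{-1} \in A \,.
\]
Any generator of $A$ forms a standard pair with any reflection.

\smallskip
\noindent
{\bf Sequences over groups.} We use the notation of \cite{Ge-Gr13, Oh-Zh20}. A sequence of length $|S| = \ell$ is written $S = g_1 \bdot \ldots \bdot g_{\ell}$. The symbol $\bdot$ stands for concatenation, $g^{[k]}$ is the {\it constant} sequence of $k$ copies of $g$, $S \bdot T^{[-1]}$ is what remains of $S$ after deleting a subsequence $T$, and $S^{-1}$ is the termwise inverse of $S$. The set of products of all orderings of $S$ is $\pi (S)$. A sequence is {\it product-one free} if it has no non-empty product-one subsequence. Since $[G : A] = 2$, a product-one sequence over $G$ contains an even number of reflections.

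\smallskip
\noindent
{\bf Ordered sequences over groups.} For an ordered sequence $S = g_1 \bdot \ldots \bdot g_{\ell}$, we put $\pi^{*} (S) = g_1 \cdots g_{\ell}$. Its {\it partial products} are the $\ell + 1$ elements $g_1 \cdots g_i$ with $i \in [0, \ell]$, and its {\it intervals} are the non-empty subsequences $g_{i+1} \bdot \ldots \bdot g_k$ with $0 \le i < k \le \ell$.

\begin{lemma} \label{2.1}
Let $H$ be a finite abelian group.
\begin{enumerate}
\item Every ordered sequence over $H$ of length at least $|H|$ has an interval with product $1_H$. Hence product-one free sequences over $H$ have length at most $|H|-1$, and minimal product-one sequences have length at most $|H|$.

\item If $|H| \ge 3$, then every product-one free sequence over $H$ of length $|H|-1$ equals $g^{[|H|-1]}$ for a generator $g$ of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Two of the partial products coincide.

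2. In any ordering, the $|H|$ partial products are distinct and so exhaust $H$. Interchanging the first two terms can change only one partial product, and therefore these terms are equal. As the ordering was arbitrary, the sequence is constant, and the powers of its term exhaust $H$.
\end{proof}


\section{On sequences with two or with many reflections} \label{3}

Let $S$ be a sequence over $G$ with exactly $2m \ge 2$ reflections. Divide its rotations into two sequences $P$ and $Q$, and its reflections into ordered pairs $(u_1, v_1), \ldots, (u_m, v_m)$. These choices give an ordered sequence
\[
  T \, = \, P \bdot (u_1 v_1) \bdot \ldots \bdot (u_m v_m) \bdot Q^{-1}
\]
over $A$ of length $|S| - m$, which we call a {\it contraction} of $S$ (the order within $P$ and $Q$ is arbitrary). Then
\begin{equation} \label{products}
  \pi (S) \, = \, \{ \pi^{*} (T) \mid T \text{ is a contraction of } S \} \,.
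\end{equation}
Indeed, given an ordering of $S$, let $u_1, v_1, \ldots, u_m, v_m$ be its reflections from left to right, and put a rotation into $P$ or $Q$ according as an even or an odd number of reflections precede it. Moving all rotations to the left shows that the product is $\pi^{*} (T)$. Conversely, $\pi^{*} (T)$ is the product of the ordering $P \bdot u_1 \bdot Q \bdot v_1 \bdot u_2 \bdot v_2 \bdot \ldots \bdot u_m \bdot v_m$.

A {\it reduction} of $S$ is a contraction with product $1_G$. We regard the choices above as part of $T$, and distinguish terms by their positions. So every subsequence $I$ of $T$ comes from a definite subsequence $\widehat I$ of $S$. The terms $u_i v_i$ are the {\it paired terms} of $T$. The following operations turn reductions into reductions.
\begin{itemize}
\item {\it Re-pairing}: permute the $u_i$ among themselves. The product is unchanged because $(\alpha^i \tau)(\alpha^j \tau) = \alpha^{i-j} \tau^2$.

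\smallskip
\item {\it Flipping} a subsequence $I$ with $\pi^{*} (I) \in Z$: move each rotation of $\widehat I$ from $P$ to $Q$ or from $Q$ to $P$, and reverse each pair of $\widehat I$. This inverts the terms of $I$, so the product is multiplied by $\pi^{*} (I)^{-2} = 1_G$.
\end{itemize}

A {\it block} of a reduction $T$ is a non-empty subsequence $I$ with $\pi^{*} (I) \in Z$ which contains a paired term, or lies within $P$, or lies within $Q^{-1}$. Every block satisfies
\begin{equation} \label{lift}
  \pi^{*} (I) \, \in \, \pi ( \widehat I \, ) \,.
\end{equation}
This follows from \eqref{products} in the first case, and from $\pi^{*} (I) = \pi^{*} (I)^{-1}$ in the other two. Since the paired terms stand between $P$ and $Q^{-1}$, we also have the following.
\begin{itemize}
\item[$(*)$] If some but not all paired terms are deleted from $T$, then every interval of the remaining sequence with product in $Z$ is a block of $T$.
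\end{itemize}

\begin{lemma} \label{3.1}
Let $S$ be a minimal product-one sequence over $G$ with exactly $2m \ge 2$ reflections, let $T$ be a reduction of $S$, and let $t$ be a paired term of $T$.
\begin{enumerate}
\item $T \bdot t^{[-1]}$ contains neither a block with product $1_G$ nor two disjoint blocks.

\item If $m \ge 2$, then $|S| - m \le N$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Otherwise, as $|Z| \le 2$, some subsequence $K$ of $T \bdot t^{[-1]}$ with product $1_G$ is a block or a union of two disjoint blocks. Its complement in $T$ has product $1_G$ and contains $t$, so it is a block too. By \eqref{lift}, both $\widehat K$ and $S \bdot \widehat K^{[-1]}$ are non-empty product-one sequences, which is impossible.

2. By Part 1 and $(*)$, no interval of $T \bdot t^{[-1]}$ has product $1_G$. Hence $|T| - 1 < N$ by Lemma \ref{2.1}.1.
\end{proof}

\begin{proposition} \label{3.2}
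Let $S$ be a minimal product-one sequence over $G$ with exactly two reflections and with $|S| \ge N + d$. Then $S = g^{[N+d-2]} \bdot u \bdot v$, where $g$ generates $A$ and $u, v$ are reflections with $uv = g^d$.
\end{proposition}

\begin{proof}
In every reduction $T = P \bdot (uv) \bdot Q^{-1}$, the sequences $P$ and $Q$ are product-one free by Lemma \ref{3.1}.1. So each has length at most $N-1$, while $|P| + |Q| \ge N + d - 2$.

\medskip
\noindent
{\bf CASE 1.} \, $N$ is odd.
\smallskip

Here $d = N$, so in {\it every} reduction $P$ and $Q$ have length $N-1$ and are constant by Lemma \ref{2.1}.2. Fix one reduction, with $P = g^{[N-1]}$ and $Q = h^{[N-1]}$ for generators $g, h$ of $A$. For $k \in [0, N-1]$, divide the rotations instead into
\[
  P_k \, = \, g^{[k]} \bdot h \qquad \text{and} \qquad Q_k \, = \, g^{[N-1-k]} \bdot h^{[N-2]} \,.
\]
The resulting contraction has product $g^{2k-N+1} h^{3-N} uv$. Since $g^2$ generates $A$, it is a reduction for some $k$. Then $P_k$ and $Q_k$ are constant, and both contain $h$, so $g = h$. The original reduction now gives $uv = 1_G = g^d$.

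\medskip
\noindent
{\bf CASE 2.} \, $N$ is even.
\smallskip

After flipping all of $T$ if necessary, we have $|P| \ge |Q|$. If $|Q| \ge d$, then Lemma \ref{2.1}.1, applied in $A/Z$, gives a block in $P$ and a block in $Q^{-1}$, contrary to Lemma \ref{3.1}.1. Hence $|Q| = d-1$ and $|P| = N-1$, so $P = g^{[N-1]}$ for a generator $g$ of $A$. Since $g^d \in Z$, we may flip $g^{[d]}$. Thus $Q \bdot g^{[d]}$ is product-one free of length $N-1$, and so it is constant. Therefore $Q = g^{[d-1]}$ and $uv = g^{(d-1)-(N-1)} = g^d$.
\end{proof}

\begin{proposition} \label{3.3}
Let $S$ be a minimal product-one sequence over $G$ with exactly $2m$ reflections, where $m \ge 3$ and $2m > d$. Then $|S| - m \le d + 1$. In particular, $|S| \le 2d + 2$.
\end{proposition}

\begin{proof}
The second bound follows from the first because $m \le |S|/2$. Suppose that $|S| - m \ge d + 2$.

\medskip
{\bf A.} \, {\it Let $R$ be obtained from any reduction of $S$ by deleting two paired terms. Then, for every $a \in A$, some interval of $R$ has its product in $aZ$.}

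\begin{proof}[Proof of {\bf A}]
Let $s_0, \ldots, s_{\ell} \in A/Z$ be the classes of the partial products of $R$, where $\ell = |R| \ge d$. They cannot all be distinct, so there is a least $j$ with $s_j \in \{ s_0, \ldots, s_{j-1} \}$. As $m \ge 3$, we may apply $(*)$, and thus the first $j$ terms of $R$ contain a block. By Lemma \ref{3.1}.1 the other terms of $R$ contain none, so $s_j, \ldots, s_{\ell}$ are distinct, again by $(*)$. Therefore the subsets
\[
  \{ a s_0, \ldots, a s_{j-1} \} \qquad \text{and} \qquad \{ s_j, \ldots, s_{\ell} \}
\]
of $A/Z$ have cardinalities adding up to $\ell + 1 > d$. Hence $a s_i = s_k$ for some $i < j \le k$, and the terms in positions $i+1, \ldots, k$ form the required interval.
\end{proof}

The reflections of $G$ fill $d$ cosets of $Z$. Since $2m > d$, two of the reflections in $S$, say $x$ and $y$, lie in the same coset. Then $xy = yx \in x^2 Z = Z$.

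We claim that $x$ and $y$ are paired with each other in some reduction. Start with any reduction $T$. If one of $x, y$ is among the $u_i$ and the other among the $v_i$, then re-pairing proves the claim. If not, then $x$ and $y$ belong to different paired terms $t_x$ and $t_y$. By {\bf A}, some interval $I$ of $T \bdot (t_x \bdot t_y)^{[-1]}$ has its product in $t_x^{-1} Z$. Flipping $I \bdot t_x$ reverses the pair of $x$ but not that of $y$, which brings us to the first situation.

So some reduction $T$ has a paired term $t = xy \in Z$, and this term is a block by itself. Let $t'$ be another paired term. By {\bf A} with $a = 1_G$, and by $(*)$, there is also a block in $T \bdot (t \bdot t')^{[-1]}$. We have found two disjoint blocks avoiding $t'$, contrary to Lemma \ref{3.1}.1.
\end{proof}


\section{The main results} \label{4}

In the following theorems, the classification is due to Oh and Zhong \cite{Oh-Zh20}, and the value of $\mathsf D (G)$ to Geroldinger and Grynkiewicz \cite{Ge-Gr13}.

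\begin{theorem} \label{4.1}
For $G = D_{2n}$ with $n \ge 3$ odd, we have $\mathsf D (G) = 2n$. The minimal product-one sequences of this length are exactly the sequences
\begin{enumerate}
\item[(a)] $\alpha^{[2n-2]} \bdot \tau^{[2]}$, and

\item[(b)] $(\alpha^{i}\tau)^{[n]} \bdot (\alpha^{j}\tau)^{[n]}$ with $i, j \in [0, n-1]$ and $\gcd (i-j, n) = 1$,
\end{enumerate}
where $(\alpha, \tau)$ runs through the standard pairs of $G$.
\end{theorem}

\begin{theorem} \label{4.2}
For $G = D_{2n}$ with $n \ge 4$ even, we have $\mathsf D (G) = \frac{3n}{2}$. The minimal product-one sequences of this length are exactly the sequences $\alpha^{[\frac{3n}{2} - 2]} \bdot \tau \bdot (\alpha^{\frac{n}{2}} \tau)$, where $(\alpha, \tau)$ runs through the standard pairs of $G$.
\end{theorem}

\begin{theorem} \label{4.3}
For $G = Q_{4n}$ with $n \ge 2$, we have $\mathsf D (G) = 3n$. The minimal product-one sequences of this length are exactly the sequences $\alpha^{[3n-2]} \bdot \tau^{[2]}$, where $(\alpha, \tau)$ runs through the standard pairs of $G$.
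\end{theorem}

\begin{proof}[Proof of Theorems \ref{4.1}, \ref{4.2}, and \ref{4.3}]
In each theorem the asserted value of $\mathsf D (G)$ is $N + d$. The element $\tau^{-1} \alpha^d$ equals $\tau$, $\alpha^{\frac{n}{2}} \tau$, and $\tau$, respectively. Hence the listed sequences are precisely those of the following two types:
\begin{enumerate}
\item[(I)] $S = \alpha^{[N+d-2]} \bdot u \bdot v$, where $(\alpha, u)$ is a standard pair and $uv = \alpha^d$;

\item[(II)] $S = u^{[N]} \bdot v^{[N]}$, where $N$ is odd and $u, v$ are reflections such that $uv$ generates $A$.
\end{enumerate}

\smallskip
We first check that these are minimal product-one sequences. In type (I) we have $uv = vu = \alpha^d$, so \eqref{products} gives
\[
  \pi \big( \alpha^{[k]} \bdot u \bdot v \big) \, = \, \{ \alpha^{d+j} \mid j \in [-k, k], \ j \equiv k \ (\mathrm{mod} \ 2) \} \,.
\]
Taking $k = N+d-2$ and $j = N-d$ shows that $1_G \in \pi (S)$. In a partition of $S$ into two non-empty product-one sequences, one part has no reflections. This part is $\alpha^{[N]}$, because $N + d - 2 < 2N$. The other part has $k = d-2$, so its exponents $d+j$ are even and lie in $[2, 2d-2]$. This is impossible, since the least positive even multiple of $N$ is $2d$.

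In type (II) we have $(uv)^N = 1_G$. If $S$ is partitioned into two product-one sequences, then one part is $u^{[i]} \bdot v^{[j]}$ with $i$ odd. In a reduction of this part, the number of pairs containing both $u$ and $v$ is odd and at most $\min \{i, j\}$. These pairs contribute $(uv)^{\pm 1}$, and the others contribute $1_G$. Thus $(uv)^k = 1_G$ for an odd $k$ with $|k| \le \min \{i, j\}$. This forces $i = j = N$, so the other part is empty.

\smallskip
It remains to show that every minimal product-one sequence $S$ with $|S| \ge N + d$ has type (I) or (II). Let $2m$ be the number of its reflections. Lemma \ref{2.1}.1 excludes $m = 0$, and Proposition \ref{3.2} gives type (I) for $m = 1$. So let $m \ge 2$. By Lemma \ref{3.1}.2,
\begin{equation} \label{chain}
  d \, \le \, |S| - N \, \le \, m \, \le \, |S| - m \, \le \, N \,.
\end{equation}

\medskip
\noindent
{\bf CASE 1.} \, $N$ is odd.
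\smallskip

As $d = N$, equality holds throughout \eqref{chain}, and $S$ consists of $2N$ reflections. Deleting any term from a reduction $T = (u_1 v_1) \bdot \ldots \bdot (u_N v_N)$ leaves a product-one free sequence, by Lemma \ref{3.1}.1. Since $N \ge 3$, Lemma \ref{2.1}.2 shows that $T = g^{[N]}$ for a generator $g$ of $A$. Interchanging $u_i$ and $u_j$ yields another reduction, which is likewise constant and still has a term $g$. Hence $u_j v_i = g = u_i v_i$. So all $u_i$ are equal, and then so are all $v_i = u_i^{-1} g$. Thus $S$ has type (II).

\medskip
\noindent
{\bf CASE 2.} \, $N \ge 6$ is even.
\smallskip

By \eqref{chain} we have $m \ge d \ge 3$. Proposition \ref{3.3} gives $3d \le |S| \le 2d + 2$, which is impossible.

\medskip
\noindent
{\bf CASE 3.} \, $N = 4$.
\smallskip

Now $G$ is $D_8$ or $Q_8$, and $G/Z$ is the Klein four-group. Two elements fail to commute exactly when they lie in different non-trivial cosets of $Z$, and then their commutator is the element $c \ne 1_G$ of $Z$. Consequently, a sequence with two non-commuting terms and with a product in $Z$ is a product-one sequence: put those two terms first, and interchange them if necessary.

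Abelian subgroups of $G$ have order at most $4$, so by Lemma \ref{2.1}.1 the sequence $S$ has non-commuting terms $g$ and $h$. The sequence $W = S \bdot (g \bdot h)^{[-1]}$ is product-one free, since the complement in $S$ of a product-one subsequence of $W$ would be a product-one sequence by the preceding remark. By the same remark, $W$ meets at most two of the three non-trivial cosets. Moreover, as $|Z| = 2$, it has no two disjoint non-empty subsequences with products in $Z$. A central term is such a subsequence, and so are any two terms from one coset. Since $|W| \ge 4$, the only possibility is $W = a_1 \bdot a_2 \bdot a_3 \bdot b$, with $a_1, a_2, a_3$ in one non-trivial coset and $b$ in another.

We have $a_i a_j = c$ whenever $i \ne j$, so all $a_i$ equal one element $a$ of order $4$. From $1_G \in \pi (S)$ we get $gh \in abZ$, so one of $g, h$ lies in $aZ$ and the other in $bZ$. Thus exactly two terms of $S$ lie outside $\la a \ra$. Since $(a, b)$ is a standard pair, Proposition \ref{3.2} applies with $\la a \ra$ in the role of $A$, and $S$ has type (I).
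\end{proof}


\end{document}
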